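\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eci}{{\rm Esscom}_\infty}
\newcommand{\ecp}{{\rm Esscom}_p}
\newcommand{\efp}{{\rm Essfix}_p}
\newcommand{\Sp}{\mathfrak{S}_p}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\SM}{S\,\bar{\times}_\alpha M}
\newcommand{\MS}{M'\,\bar{\times}_\alpha S}
\newcommand{\MG}{M'\,\bar{\rtimes}_\alpha G}

\begin{document}
\title[A short proof of Hasegawa's theorem]{A short proof of Hasegawa's theorem on essential commutants of semicrossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
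Let a countable abelian group act spatially on a von Neumann algebra $M$ whose commutant contains no non-zero compact operator.
Hasegawa determined the essential commutant and the essential fixed-points of the associated w$^*$-semicrossed products, modulo the compact operators and modulo each Schatten class.
We give a short self-contained proof.
The theorems of Johnson--Parrott, Popa and Hoover, on which the original proof rests, are not assumed.
We obtain what is needed of them from an identity for the M\"obius transform of a unitary operator.
\end{abstract}

\maketitle

\section{Introduction}
Write $\Sp$, $1\leq p<\infty$, for the Schatten classes and $\mathfrak{S}_\infty=\cK$ for the compact operators.
The {\it essential commutant} and the {\it essential fixed-points} of an operator algebra $B\subset\mathcal{B}(\cH)$ are
\begin{align*}
\ecp(B)&=\{X\in\mathcal{B}(\cH)\,|\,[X,a]\in\Sp \text{ for all } a\in B\},\\
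\efp(B)&=\{X\in\mathcal{B}(\cH)\,|\,V^*XV-X\in\Sp \text{ for all isometries } V\in B\}.
\end{align*}
Both are linear spaces containing $\Sp$, and the first lies in the second because $V^*XV-X=V^*[X,V]$.
For a von Neumann algebra $B$ both equal $B'+\Sp$.
This is due to Johnson and Parrott \cite{JP} and Popa \cite{Po} for $p=\infty$, and to Hoover \cite{Ho} for $p<\infty$.
For the analytic Toeplitz operators on the disc the two spaces differ.
They were found for $p=\infty$ by Davidson \cite{Da} and Xia \cite{Xi}; see \cite{DES} for $p<\infty$ and for other domains.

Hasegawa \cite[Theorem 1.1]{Ha} computed both spaces for w$^*$-semicrossed products, which go back to Kakariadis \cite{Ka}.
The notation in the statement is recalled in Section 2.

\begin{theorem}[Hasegawa]\label{main}
Let $\alpha$ be a spatial action of a countable abelian group $G$ on a von Neumann algebra $M\subset\mathcal{B}(\cH)$ with $M'\cap\cK=\{0\}$.
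Let $S\subset G$ be a generating subsemigroup containing the unit.
Then, for $1\leq p\leq\infty$,
\begin{align*}
\efp(\SM)&=T(\MG)+\Sp(\HH),\\
\ecp(\SM)&=\MS+\Sp(\HH).
\end{align*}
\end{theorem}

The proof in \cite{Ha} starts by quoting \cite{JP,Po,Ho}.
It then uses the commutation theorem for crossed products, the spectral subspaces of Loebl and Muhly \cite{LM}, an invariant mean on $S$, and a lifting of isometries to the crossed product.
Most of the difficulty lies in the first quotation.
Indeed, for the trivial group Theorem \ref{main} amounts to the following statement, which covers all II$_1$ factors and so includes the hard case settled in \cite{Po}.

\begin{theorem}[Johnson--Parrott, Popa, Hoover]\label{vn}
If $N$ is a von Neumann algebra with $N'\cap\cK=\{0\}$, then $\ecp(N)=N'+\Sp$ for $1\leq p\leq\infty$.
\end{theorem}

We prove both theorems using only textbook facts, and with no separability assumption.
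After the preliminaries of Section 2, Theorem \ref{main} is deduced from Theorem \ref{vn} in Section 3 by reading off matrix entries.
The observation that compactness forces the relevant entries to vanish is Hasegawa's.
Matrix criteria and Fej\'er sums are used in a similar way in \cite{BH,Ka}.
One Fej\'er sum and one commutation argument replace the four further tools of \cite{Ha} listed above.

Theorem \ref{vn} is proved in Section 4.
The plan comes from \cite{JP,Po}; see also Galatan and Popa \cite{GP}.
One shows that the commutator is continuous, corrects the operator so that it commutes with a diffuse abelian subalgebra $A$, and tests it against almost Haar unitaries $uv$ with $u\in A$.
In \cite{Po,GP} the II$_1$ case needs a separate argument, in which these unitaries are built with the help of the trace and the problem is reduced to the commutator with the Riesz projection on $L^2(\mathbb{T})$.
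Here a Parseval estimate produces the unitaries in algebras of every type at once (Lemma \ref{haar}), and the algebraic identity \eqref{mobius} finishes the proof.
To our knowledge these two steps are new in this context.
The identity is an operator form of the classical formula for the modulus of a Blaschke factor.
Blaschke factors close to $1$, and infinite products like those in Lemma \ref{cont}, are used for Toeplitz operators in \cite{Xi}; see also \cite{DES}.
The closed graph argument for $p<\infty$ is a known one, for which see \cite{DES}.

\section{Preliminaries}
We write $G$ additively, so that $G=S-S$.
Every finite set $\{s_i-t_i\}\subset G$, where $s_i,t_i\in S$, is moved into $S$ by adding $\sum_i t_i$.
That $\alpha$ is spatial means that $\alpha_g(x)=u_gxu_g^*$ for a unitary representation $u$ of $G$ on $\cH$.
The $u_g$ then normalize $M'$ as well as $M$.

Put $\LL=\cH\otimes\ell^2(G)$ and $\HH=\cH\otimes\ell^2(S)$, and let $T(y)=T_y$ be the compression of $y\in\mathcal{B}(\LL)$ to $\HH$.
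Let $\lambda_g$ be translation by $g$ on $\ell^2(G)$, and define operators on $\LL$ by
\[
\pi(x)=\bigoplus_{g\in G}\alpha_g(x),\qquad
\lambda(g)=1\otimes\lambda_g,\qquad
\rho(g)=u_g\otimes\lambda_g .
\]

\begin{definition}
The {\it crossed product} $\MG$ is the von Neumann algebra generated by $M'\otimes1$ and $\rho(G)$.
The {\it w$^*$-semicrossed products} $\SM$ and $\MS$ are the $\sigma$-weakly closed algebras on $\HH$ generated by $T(\pi(M)\cup\lambda(S))$ and by $T((M'\otimes1)\cup\rho(S))$, respectively.
\end{definition}

\begin{remark}
In the arXiv version of \cite{Ha}, $\rho(g)$ is printed as $u_g^*\otimes\lambda_g$.
That paper works throughout with the relation $\MG=(\pi(M)\cup\lambda(G))'$, which requires the sign chosen above; compare the inverse action in the commutant theorem of \cite{Ka}.
So our algebras are the ones intended in \cite{Ha}.
\end{remark}

Call $c\otimes\lambda_g$, where $c\in M'u_g$, a {\it monomial of degree} $g$.
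The monomials span a $\sigma$-weakly dense $*$-subalgebra of $\MG$.
They commute with $\lambda(G)$, and also with $\pi(M)$ because $c\,\alpha_h(x)=\alpha_{g+h}(x)\,c$.
A monomial of degree in $S$ leaves $\HH$ invariant, and its restriction belongs to $\MS$.
The matrix entries of an operator $Y$ on $\HH$ are denoted by $Y_{s,t}\in\mathcal{B}(\cH)$, $s,t\in S$.

\begin{lemma}\label{fejer}
Suppose that $Y\in\mathcal{B}(\HH)$ has entries $Y_{s,t}=c_{s-t}$, where $c_g\in M'u_g$ for $g\in G$.
Then $Y\in T(\MG)$.
If $c_g=0$ for all $g\notin S$, then $Y\in\MS$.
\end{lemma}

\begin{proof}
As $G$ is abelian, it has finite subsets $F_n$ with $|F_n\cap(F_n+g)|/|F_n|\to1$ for every $g$.
After translation we may assume that $F_n\subset S$.
Let $E_n$ be the projection of $\LL$ onto $\cH\otimes\ell^2(F_n)$, and consider the finite sum of monomials
\[
y_n=\sum_{g\in G}\frac{|F_n\cap(F_n+g)|}{|F_n|}\,c_g\otimes\lambda_g
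=\frac1{|F_n|}\sum_{k\in G}\lambda(k)E_nYE_n\lambda(k)^* ,
\]
where the second equality holds entry by entry.
Since $\sum_k\|E_n\lambda(k)^*\xi\|^2=|F_n|\,\|\xi\|^2$, the Cauchy--Schwarz inequality gives $\|y_n\|\leq\|Y\|$.
The $(g,h)$ entry of $y_n$ tends to $c_{g-h}$.
Hence $y_n$ converges $\sigma$-weakly to some $y\in\MG$ with $T_y=Y$.
If $c_g=0$ off $S$, then every $T_{y_n}$ lies in $\MS$, and so does the limit $Y$.
\end{proof}

We also record a standard fact.
A {\it partition} in an abelian von Neumann algebra is a finite set of orthogonal projections with sum $1$.
Partitions are directed by refinement.

\begin{lemma}\label{diffuse}
A von Neumann algebra $N$ with $N'\cap\cK=\{0\}$ has a unital abelian von Neumann subalgebra $A$ whose partitions $\cQ$ satisfy
\begin{equation}\label{mesh}
\lim_{\cQ}\,\max_{q\in\cQ}\|q\xi\|=0\quad\text{for every vector }\xi .
\end{equation}
\end{lemma}

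\begin{proof}
The algebra $N$ is a direct sum of type I factors and an algebra without minimal projections.
None of these factors is finite dimensional, for otherwise $N$ would have a non-zero finite dimensional reducing subspace.
So each of them contains a unital copy of $L^\infty[0,1]$.
Let $A$ be the direct sum of these copies and a maximal abelian $*$-subalgebra of the remaining summand.
Then $A$ has no minimal projections.
Thus $q\mapsto\|q\xi\|^2$ is a non-atomic finite measure on its projections, which gives \eqref{mesh}.
\end{proof}

\section{Proof of Theorem \ref{main}}
In this section we use Theorem \ref{vn}, whose proof in Section 4 is independent of it.

\begin{proof}[Proof of the inclusions $\supset$]
The generators of $\MS$ commute with those of $\SM$, being restrictions of commuting operators to the invariant subspace $\HH$.
So the two algebras commute, which gives the inclusion for $\ecp$.

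Let $V\in\SM$ be an isometry and $y$ a monomial of degree $t-s$, with $s,t\in S$.
Then $\rho(s)y$ is a monomial of degree $t$.
Hence $T_y=B^*C$, where $B=T_{\rho(s)}$ and $C=T_{\rho(s)y}$ belong to $\MS$ and therefore commute with $V$.
It follows that
\[
V^*T_yV=(BV)^*CV=B^*V^*VC=T_y .
\]
By linearity and $\sigma$-weak continuity this holds for all $y\in\MG$, which gives the inclusion for $\efp$.
\end{proof}

\begin{proof}[Proof of the inclusions $\subset$]
Consider the von Neumann algebra $N=T(\pi(M))$.
If $Y\in N'$, then $Y_{s,t}\,\alpha_t(x)=\alpha_s(x)Y_{s,t}$ for $x\in M$, that is,
\[
Y_{s,t}\in M'u_{s-t}.
\]
By hypothesis, no space $M'u_g$ contains a non-zero compact operator.
In particular $N'\cap\cK=\{0\}$.

Let $X\in\efp(\SM)$.
The unitaries of $N$ lie in $\SM$ and span $N$, so $X\in\ecp(N)$.
By Theorem \ref{vn} there is $Y\in N'$ with $X-Y\in\Sp$.
For $k\in S$ the operator $T_{\lambda(k)}^*YT_{\lambda(k)}-Y$ is then compact.
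Its $(s,t)$ entry is $Y_{s+k,t+k}-Y_{s,t}\in M'u_{s-t}$, and so must vanish.
Thus, whenever $s-t=s'-t'$,
\[
Y_{s,t}=Y_{s+t',t+t'}=Y_{s'+t,t'+t}=Y_{s',t'} .
\]
So $Y_{s,t}=c_{s-t}$ with $c_g\in M'u_g$, and $Y\in T(\MG)$ by Lemma \ref{fejer}.

Suppose moreover that $X\in\ecp(\SM)$, and let $g=s-k\notin S$ with $s,k\in S$.
Since $s\notin k+S$, the $(s,0)$ entry of the compact operator $[Y,T_{\lambda(k)}]$ is $Y_{s,k}=c_g$.
Hence $c_g=0$, and $Y\in\MS$ by Lemma \ref{fejer}.
\end{proof}

\section{Proof of Theorem \ref{vn}}
Fix $N$ as in the theorem and $A\subset N$ as in Lemma \ref{diffuse}.
For a partition $\cQ=\{q_1,\dots,q_n\}$ in $A$ and $z\in\mathbb{T}^n$, put $u(z)=\sum_iz_iq_i$.
This is a unitary in $A$.
Integrals over $\mathbb{T}^n$ are taken with respect to Haar probability measure.

\begin{lemma}\label{cont}
If $X\in\eci(N)$, then $\|[X,u]\|\to0$ as $u\to1$ strongly in the unitary group of $N$.
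\end{lemma}

\begin{proof}
Write $D(a)=[X,a]$.
If the assertion fails, then after rescaling $X$ we have a net of unitaries $u_\nu\to1$ in $N$ with $\|D(u_\nu)\|>3$.
We shall find unitaries $a_m\in N$, orthonormal vectors $\xi_m$ and unit vectors $\eta_m$ such that
\begin{equation}\label{hump}
|\langle D(a_m)\xi_n,\eta_n\rangle|>1\qquad(1\leq n\leq m).
\end{equation}
A weak cluster point $a_\infty\in N$ of $(a_m)$ then satisfies $\|D(a_\infty)\xi_n\|\geq1$ for all $n$, contradicting the compactness of $D(a_\infty)$.

Start with $a_0=1$, and suppose that $a=a_{m-1}$ has been chosen.
Take a finite rank projection $f$ which fixes $\xi_1,\dots,\xi_{m-1}$ and satisfies $\|D(a)(1-f)\|<1$.
We have
\[
D(au_\nu)=D(a)u_\nu+aD(u_\nu).
\]
Here $D(a)u_\nu\to D(a)$ in norm, because $D(a)$ is compact and $u_\nu^*\to1$ strongly.
Also $D(u_\nu)\to0$ strongly, so $\|D(u_\nu)f\|\to0$ and eventually $\|D(u_\nu)(1-f)\|>2$.
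For large $\nu$, therefore, $a_m=au_\nu$ satisfies \eqref{hump} for $n<m$, and $\|D(a_m)(1-f)\|>1$.
The last inequality provides $\xi_m\in\ker f$ and $\eta_m$.
\end{proof}

\begin{lemma}\label{abelian}
For every $X\in\ecp(N)$ there is $Y\in A'$ with $X-Y\in\Sp$.
\end{lemma}

\begin{proof}
For a partition $\cQ=\{q_1,\dots,q_n\}$ put
\[
X_\cQ=\sum_iq_iXq_i=\int u(z)^*Xu(z)\,dz .
\]
By the closed graph theorem, $a\mapsto[X,a]$ is bounded from $N$ to $\Sp$, say with norm $C$.
So $X-X_\cQ\in\Sp$ and $\|X-X_\cQ\|_p\leq C$.

If $\cQ'$ refines $\cQ$, then $X_{\cQ'}-X_\cQ$ is block diagonal with blocks $q(X_{\cQ'}-X)q$, $q\in\cQ$.
Such a block is an average of operators $q(u^*Xu-X)q$ with $u\in A$ unitary.
These do not change when $u$ is replaced by the unitary $uq+1-q$.
Hence
\[
\|X_{\cQ'}-X_\cQ\|\leq\max_{q\in\cQ}\,\sup_u\|[X,uq+1-q]\| .
\]
Since $uq+1-q$ moves a vector $\xi$ by at most $2\|q\xi\|$, the right side tends to $0$ by \eqref{mesh} and Lemma \ref{cont}.
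Thus $X_\cQ$ converges in norm to an operator $Y$, which commutes with every projection of $A$.
The difference $X-Y$ is compact, and $\|X-Y\|_p\leq C$ because singular values are norm continuous.
\end{proof}

\begin{lemma}\label{haar}
For every unitary $v\in N$ there is a net of unitaries $u_\nu\in A$ such that $(u_\nu v)^j\to0$ weakly for all integers $j\neq0$.
\end{lemma}

\begin{proof}
By taking adjoints, it is enough to treat $j\geq1$.
Given unit vectors $\xi,\eta$ and a partition $\{q_1,\dots,q_n\}$, write
\[
\langle(u(z)v)^j\xi,\eta\rangle=\sum_iz_i\varphi_i(z),\qquad
\varphi_i(z)=\langle q_iv(u(z)v)^{j-1}\xi,\,q_i\eta\rangle .
\]
The $q_i$ are orthogonal, so $\sum_i|\varphi_i(z)|^2\leq\max_i\|q_i\eta\|^2$.
Each $z_i\varphi_i$ is a homogeneous polynomial of degree $j$ which is divisible by $z_i$.
A given product of $j$ variables therefore occurs in at most $j$ of these polynomials.
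Parseval's identity and the Cauchy--Schwarz inequality give
\[
\int|\langle(u(z)v)^j\xi,\eta\rangle|^2\,dz\leq j\sum_i\int|\varphi_i(z)|^2\,dz\leq j\max_i\|q_i\eta\|^2 .
\]
By \eqref{mesh}, the sum of these integrals over any finite set of triples $(j,\xi,\eta)$ can be made arbitrarily small.
Some $z$ then makes all the integrands small at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vn}]
Only the inclusion $\subset$ needs proof.
By Lemma \ref{abelian} it suffices to show that every $Y\in A'\cap\eci(N)$ commutes with every unitary $v\in N$.
Put $K=v^*Yv-Y$, a compact operator.
Let $w=u_\nu v$ run through the net of Lemma \ref{haar}; we suppress the index $\nu$.
Since $Y\in A'$, we have $w^*Yw-Y=K$ for every $\nu$.

For $0<r<1$ define
\[
b=(r-w)(1-rw)^{-1},\qquad R=\sqrt{1-r^2}\,(1-rw)^{-1}.
\]
Then $b$ is a unitary in $N$.
Multiplying out gives
\[
(r-w)^*Y(r-w)-(1-rw)^*Y(1-rw)=(1-r^2)(w^*Yw-Y),
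\]
and hence
\begin{equation}\label{mobius}
b^*Yb-Y=R^*KR .
\end{equation}
We also have the expansions
\[
b=r-(1-r^2)\sum_{j\geq1}r^{j-1}w^j,\qquad
h:=RR^*=\sum_{j\in\mathbb{Z}}r^{|j|}w^j .
\]
For fixed $r$ they show that $h$ stays bounded, and that $b\to r$ and $h\to1$ weakly along the net.
In particular $\|(b-1)\zeta\|^2\to2(1-r)\|\zeta\|^2$ for every vector $\zeta$.

Let $\varepsilon>0$.
By Lemma \ref{cont} there is a strong neighbourhood of $1$ in the unitary group of $N$ on which $\|[Y,\cdot\,]\|\leq\varepsilon$.
Fix $r$ so close to $1$ that $b$ eventually lies in this neighbourhood.
Then eventually $\|R^*KR\|\leq\varepsilon$ by \eqref{mobius}.
Testing this on $R^*\xi$, for an arbitrary vector $\xi$, we get
\[
|\langle Kh\xi,h\xi\rangle|\leq\varepsilon\|R^*\xi\|^2=\varepsilon\langle h\xi,\xi\rangle .
\]
Now $h\xi\to\xi$ weakly and boundedly, so $Kh\xi\to K\xi$ in norm.
In the limit, $|\langle K\xi,\xi\rangle|\leq\varepsilon\|\xi\|^2$.
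As $\varepsilon$ and $\xi$ are arbitrary, $K=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} A.~Brown and P.R.~Halmos, Algebraic properties of Toeplitz operators, {\it J. Reine Angew. Math.} {\bf 213} (1963/64), 89--102.

\bibitem{Da} K.R.~Davidson, On operators commuting with Toeplitz operators modulo the compact operators, {\it J. Funct. Anal.} {\bf 24} (1977), 291--302.

\bibitem{DES} M.~Didas, J.~Eschmeier and D.~Schillo, On Schatten-class perturbations of Toeplitz operators, arXiv:1606.08026.

\bibitem{GP} A.~Galatan and S.~Popa, Smooth bimodules and cohomology of II$_1$ factors, arXiv:1406.6182.

\bibitem{Ha} K.~Hasegawa, Essential commutants of semicrossed products, {\it Canad. Math. Bull.} {\bf 58} (2015); arXiv:1404.3830.

\bibitem{Ho} T.~Hoover, Derivations, homomorphisms, and operator ideals, {\it Proc. Amer. Math. Soc.} {\bf 62} (1977), 293--298.

\bibitem{JP} B.E.~Johnson and S.K.~Parrott, Operators commuting with a von Neumann algebra modulo the set of compact operators, {\it J. Funct. Anal.} {\bf 11} (1972), 39--61.

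\bibitem{Ka} E.T.A.~Kakariadis, Semicrossed products and reflexivity, {\it J. Operator Theory} {\bf 67} (2012), 379--395.

\bibitem{LM} R.I.~Loebl and P.S.~Muhly, Analyticity and flows in von Neumann algebras, {\it J. Funct. Anal.} {\bf 29} (1978), 214--252.

\bibitem{Po} S.~Popa, The commutant modulo the set of compact operators of a von Neumann algebra, {\it J. Funct. Anal.} {\bf 71} (1987), 393--408.

\bibitem{Xi} J.~Xia, A characterization of compact perturbations of Toeplitz operators, {\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 5163--5175.
\end{thebibliography}
\end{document}
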